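\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\m}{\mathfrak m}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}

\title[$\mathcal{PGF}=\mathcal{GP}$ without duality]{$\mathcal{PGF}=\mathcal{GP}$ for module-finite algebras:\\ a proof without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a module-finite algebra over a commutative Noetherian ring.
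Hua, Li, and Zhang proved that $\mathcal{PGF}(A)=\mathcal{GP}(A)$.
We give a shorter proof, which uses no completion, no Matlis duality, and no dualizing complex.
It rests on the descending chain condition for local cohomology and on Krull's intersection theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a ring with identity, and let $\bP$ be an acyclic complex of projective left $R$-modules.
The cycles of $\bP$ are called \emph{Gorenstein projective} when $\Hom_R(\bP,Q)$ is acyclic for all projective left modules $Q$.
They are called \emph{projectively coresolved Gorenstein flat} when $J\otimes_R\bP$ is acyclic for all injective right modules $J$.
Allowing flat terms in the second definition gives the \emph{Gorenstein flat} modules.
These three classes are written $\mathcal{GP}(R)$, $\mathcal{PGF}(R)$, and $\mathcal{GF}(R)$, in this order.

\medskip

The classes $\mathcal{GP}(R)$ and $\mathcal{GF}(R)$ come from \cite{EJ,EJT} and have their origin in \cite{AB}.
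The class $\mathcal{PGF}(R)$ is due to \v{S}aroch and \v{S}\v{t}ov\'{i}\v{c}ek, who showed that it lies in $\mathcal{GP}(R)$ and is the left half of a complete hereditary cotorsion pair \cite[Theorems~4.4 and~4.9]{SS}.
Equality with $\mathcal{GP}(R)$ holds exactly when $\mathcal{GP}(R)\subseteq\mathcal{GF}(R)$ \cite{iacob,SS}, an inclusion that Holm had asked about.
Zhang showed that it can fail for commutative coherent rings \cite{zhang}.

\medskip

Earlier positive answers mostly assume that some homological dimension is finite.
In 2004, Holm treated right coherent rings whose left finitistic projective dimension is finite \cite[Proposition~3.4]{holm}.
In 2011, Murfet and Salarian showed that the two conditions on $\bP$ above agree when $R$ is commutative Noetherian and $\dim R<\infty$ \cite[Lemma~4.20]{MS}.
In 2018, Christensen and Kato weakened this hypothesis on the dimension to the finiteness of every $\operatorname{pd}_RR_{\mathfrak p}$ \cite[Claim~2.8]{CK}.
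In 2026, Hua, Li, and Zhang removed it altogether, and also covered module-finite algebras \cite{HLZ}.

\medskip

This paper gives a simpler proof of their theorem.

\begin{theorem*}[Hua--Li--Zhang]
Suppose that $A$ is a module-finite algebra over a commutative Noetherian ring $S$.
For an acyclic complex $\bP$ of projective left $A$-modules, these two conditions are equivalent.

$(1)$ \ For every projective left $A$-module $Q$, the complex $\Hom_A(\bP,Q)$ is acyclic.

$(2)$ \ For every injective right $A$-module $J$, the complex $J\otimes_A\bP$ is acyclic.

Consequently $\mathcal{PGF}(A)=\mathcal{GP}(A)$.
\end{theorem*}

Two ideas are taken from \cite{HLZ}: to test $\bP$ against the \v{C}ech complex of a maximal ideal, and to use that its cohomology is Artinian.
From there, \cite{HLZ} passes to the completion, applies Matlis duality, decomposes the injective modules, recovers the pieces from localizations of a dualizing complex, and descends to $A$.
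We need none of these steps.
We write $\bP$ as a union of degreewise finite subcomplexes and show that the cohomology modules of their $A$-duals form pro-zero inverse systems, from which $(2)$ follows at once.
Mittag-Leffler conditions on such systems are a familiar tool in this subject; see \cite{SS,DZ}.
For countable systems, the link between these conditions and countable direct sums is a theorem of Emmanouil \cite{emmanouil}, which we do not use.

The implication $(2)\Rightarrow(1)$ holds over any ring, and like \cite{HLZ} we take it from \cite[Theorem~4.4]{SS}; see Corollary~\ref{cor}.
Our task is $(1)\Rightarrow(2)$.

\section{Proof of the main theorem}

Complexes are indexed cohomologically, and unadorned tensor products are over $S$.
For a complex $\mathbf X$ of projective $A$-modules and a bounded complex $W$ of $A$-modules, put
\[
H^i(\mathbf X,W)=H^i\Hom_A(\mathbf X,W).
\]
Short exact sequences in $W$ give long exact sequences.
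Quasi-isomorphisms in $W$ give isomorphisms, because a bounded acyclic complex is a finite iterated extension of contractible ones.

Fix a complex $\bP$ of projective left $A$-modules with $\Hom_A(\bP,A^{(\aleph_0)})$ acyclic.
This is all that we use of $(1)$.
Adding a contractible complex of projectives affects neither this hypothesis nor $(2)$, so by Eilenberg's trick we may assume that each $P^i$ is free, with a chosen basis.
Let $\Lambda$ be the set of subcomplexes $\bF\subseteq\bP$ such that each $F^i$ is spanned by finitely many basis elements.
It is closed under finite sums, hence directed.
Its union is $\bP$: given $x\in P^i$, put $F^j=0$ for $j<i$, choose $F^i\ni x$, and then choose $F^{j+1}\supseteq d(F^j)$ for $j=i,i+1,\ldots$ in turn.

An inverse system $(M_\alpha)$ is \emph{pro-zero} if for each $\alpha$ some transition map $M_\beta\to M_\alpha$ is zero.
Call a bounded complex $W$ of $A$-modules \emph{negligible} if the system $\bigl(H^i(\bF,W)\bigr)_{\bF\in\Lambda}$ is pro-zero for every $i$.
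We shall prove that $A$ is negligible.

For a maximal ideal $\m=(a_1,\ldots,a_n)$ of $S$, let $C=\bigotimes_{j=1}^n[S\to S_{a_j}]$ be the \v{C}ech complex, in degrees $0,\ldots,n$.
We quote three textbook results.

\begin{fact}\label{fact}
(a) The cohomology modules of $C\otimes A$ are Artinian over $S$.
Indeed, they are the local cohomology modules $H^j_{\m}(A)$ \cite[Theorem~5.1.20]{BS}.
Being $\m$-torsion, they and their submodules are unchanged by localization at $\m$.
Over a Noetherian local ring, the local cohomology of a finitely generated module at the maximal ideal is Artinian \cite[Theorem~7.1.3]{BS}.

(b) On inverse systems of Artinian modules over any directed set, $\varprojlim$ is exact, and the image of $\varprojlim M_\beta\to M_\alpha$ is $\bigcap_{\beta\geq\alpha}\operatorname{Im}(M_\beta\to M_\alpha)$.
See \cite[III, \S7.4, Theorem~1 and Example~II]{bourbaki} and \cite[\S7]{jensen}.
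By the descending chain condition, this intersection is one of its members.
So such a system is pro-zero if its limit is zero.

(c) If $N$ is a finitely generated $S$-module, then some element of $1+\m$ annihilates $\bigcap_{t}\m^tN$.
This is Krull's intersection theorem \cite[Theorem~8.9]{matsumura}.
\end{fact}

The first lemma is \cite[Lemmas~2.1 and~2.2]{HLZ}, and we include its proof.

\begin{lemma}\label{lem_cech}
$H^i(\bP,C\otimes A)=0$ for all $i$.
\end{lemma}

\begin{proof}
For $b\in S$, the exact sequence $0\to A[x]\xrightarrow{1-bx}A[x]\to A_b\to0$, in which $A[x]\cong A^{(\aleph_0)}$, shows that $\Hom_A(\bP,A_b)$ is acyclic.
The complex $C\otimes A$ is a finite iterated extension of shifts of such modules $A_b$.
\end{proof}

\begin{lemma}\label{lem_artin}
$C\otimes A$ is negligible.
\end{lemma}

\begin{proof}
Let $W$ be a bounded complex of $A$-modules whose cohomology is Artinian over $S$.
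We claim that each $H^i(\bF,W)$ with $\bF\in\Lambda$ is Artinian over $S$, and that the natural map
\[
H^i(\bP,W)\longrightarrow\varprojlim_{\bF\in\Lambda}H^i(\bF,W)
\]
is bijective.

If $W$ has at most one nonzero cohomology module, we may assume that $W$ is a module.
Then $\Hom_A(\bP,W)$ is the inverse limit of the complexes $\Hom_A(\bF,W)$, whose terms are Artinian, and the claim follows from the exactness in Fact~\ref{fact}(b).
Otherwise, truncation gives an exact sequence $0\to W'\to W\to W''\to0$ in which $W'$ and $W''$ have Artinian cohomology, nonzero in fewer degrees.
By induction the claim holds for both.
The long exact sequences for $\bF\in\Lambda$ show that $H^i(\bF,W)$ is Artinian.
So they stay exact in the limit, and the five lemma gives the claim for $W$.

By Fact~\ref{fact}(a) we may take $W=C\otimes A$.
The limit is then zero by Lemma~\ref{lem_cech}, so the system is pro-zero by Fact~\ref{fact}(b).
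\end{proof}

\begin{proposition}\label{prop_key}
$A$ is negligible.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
Take $\m$ and $C$ as above.
Let $K_t=\bigotimes_{j=1}^n[S\xrightarrow{a_j^t}S]$ be the Koszul complex, in degrees $-n,\ldots,0$, and put $K=\bigoplus_{t\geq1}K_t$.
We show that $K\otimes A$ is negligible.

Negligibility is preserved by shifts and by quasi-isomorphisms.
It is preserved by extensions, since in an exact sequence of three inverse systems the middle one is pro-zero if the outer ones are.
It also passes from $W$ to $W^{(\aleph_0)}$, since $H^i(\bF,W^{(\aleph_0)})=H^i(\bF,W)^{(\aleph_0)}$ for $\bF\in\Lambda$.
As $K$ is a bounded complex of countably generated free $S$-modules, Lemma~\ref{lem_artin} therefore implies that $K\otimes C\otimes A$ is negligible.

The projection $C\to C^0=S$ induces a surjection $K\otimes C\otimes A\to K\otimes A$.
Its kernel is a finite iterated extension of shifts of complexes $K\otimes A_b$, where $b$ is a multiple of some $a_j$.
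These are contractible, because $a_j$ is invertible in $S_b$.
Thus the surjection is a quasi-isomorphism, and $K\otimes A$ is negligible.

\medskip

\noindent\textbf{Step 2.}
Fix $i\in\mathbb Z$ and $\bF\in\Lambda$.
Put $X=\Hom_A(\bF,A)$ and $N=X^i/d(X^{i-1})$, so that $N$ is a finitely generated $S$-module containing $H^i(\bF,A)$.
For $\bG\supseteq\bF$ in $\Lambda$, let $U_{\bG}\subseteq N$ be the image of $H^i(\bG,A)\to H^i(\bF,A)$.
We must find $\bG$ with $U_{\bG}=0$.

By Step~1, there is $\bG$ such that $H^i(\bG,K\otimes A)\to H^i(\bF,K\otimes A)$ is zero.
For every $t$, the quotient map $A\to A/\m^tA$ factors through $K_t\otimes A$, hence through $K\otimes A$.
So, for this single $\bG$ and all $t$, the composite
\[
H^i(\bG,A)\longrightarrow H^i(\bF,A)\longrightarrow H^i(\bF,A/\m^tA)=H^i(X/\m^tX)\subseteq N/\m^tN
\]
is zero.
This says that $U_{\bG}\subseteq\bigcap_t\m^tN$, and Fact~\ref{fact}(c) gives $\operatorname{Ann}_SU_{\bG}\not\subseteq\m$.

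The ideals $\operatorname{Ann}_SU_{\bG}$ increase with $\bG$, so their union is an ideal.
Since $\m$ was arbitrary, this union lies in no maximal ideal.
Hence it contains $1$, and some $U_{\bG}$ is zero.
\end{proof}

\begin{lemma}\label{lem_tensor}
If $J$ is an injective right $A$-module, then $J\otimes_A\bP$ is acyclic.
\end{lemma}

\begin{proof}
The terms of $\bF\in\Lambda$ are finitely generated free, so $J\otimes_A\bF\cong\Hom_{A^{\mathrm{op}}}(\Hom_A(\bF,A),J)$, naturally in $\bF$.
Since $\Hom_{A^{\mathrm{op}}}(-,J)$ is exact, we get
\[
H^{-i}(J\otimes_A\bP)\cong\varinjlim_{\bF\in\Lambda}H^{-i}(J\otimes_A\bF)
\cong\varinjlim_{\bF\in\Lambda}\Hom_{A^{\mathrm{op}}}\bigl(H^i(\bF,A),J\bigr).
\]
By Proposition~\ref{prop_key}, each term of the last direct system is sent to zero by some transition map.
So the direct limit vanishes.
\end{proof}

This proves $(1)\Rightarrow(2)$.
We finish with the full list of equivalences in \cite[Corollary~2.10]{HLZ}, which includes the theorem.

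\begin{corollary}\label{cor}
For $S$, $A$, and $\bP$ as in the theorem, $(1)$ and $(2)$ are equivalent to each other and to each of the following.

$(3)$ \ The complex $\Hom_A(\bP,A^{(\aleph_0)})$ is acyclic.

$(4)$ \ For every flat left $A$-module $L$, the complex $\Hom_A(\bP,L)$ is acyclic.
\end{corollary}

\begin{proof}
Condition $(4)$ contains $(1)$, which contains $(3)$.
Lemma~\ref{lem_tensor} was proved under $(3)$ alone, so $(3)\Rightarrow(2)$.
Finally, \cite[Theorem~4.4]{SS} shows that over any ring $R$ one has $\operatorname{Ext}^1_R(M,L)=0$ whenever $M\in\mathcal{PGF}(R)$ and $L$ is flat.
If $(2)$ holds, this applies to all the cycles of $\bP$.
As $\bP$ is an acyclic complex of projectives, these $\operatorname{Ext}$ groups are the cohomology groups of $\Hom_A(\bP,L)$, and $(4)$ follows.
\end{proof}

\end{document}
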